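\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\co}{co}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Zhu's correspondence for arbitrary weak quantum vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
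\end{center}

\begin{abstract}
To every weak quantum vertex algebra $V$ we attach an associative algebra $A^{\phi}(V)$, a quotient space of $V$, whose irreducible modules classify the irreducible $\N$-graded $\phi$-coordinated $V$-modules. H.~Li obtained such a classification for a constant $\cS$-map under an assumption of P-B-W type. We remove both hypotheses. We also identify the whole category of $\N$-graded $\phi$-coordinated modules, and of covariant quasi modules under a finiteness condition, with a category of modules for an associative algebra. Examples show that Li's assumption can fail, and that no quotient of $V$ plays the same role for general nonlocal vertex algebras or for quasi modules without covariance.
\end{abstract}

\section{Introduction}

Our aim in this paper is to prove Zhu's correspondence for the $\phi$-coordinated modules of a weak quantum vertex algebra, with no restriction on the algebra. Throughout, $\phi(x,z)=xe^{z}$.

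Zhu (see \cite{zhu}) attached to a vertex operator algebra $V$ an associative algebra $A(V)$, a quotient space of $V$, which acts by zero modes on the lowest level of each $\N$-graded module. He proved that passing to the lowest level gives a bijection on irreducible modules. Higher levels are controlled by the algebras $A_n(V)$ of Dong, Li and Mason (see \cite{dlm}) and by the bimodules of Dong and Jiang (see \cite{dj}). Huang described entire module categories by an algebra of infinite matrices with entries in $V$ (see \cite{huang-inf,huang-int}). Earlier he had found a model $\widetilde A(V)$ of $A(V)$ whose definition does not use the grading of $V$ (see \cite{huang}).

Weak quantum vertex algebras were introduced by Li (see \cite{li-nonlocal}), following Etingof and Kazhdan (see \cite{ek}). They keep the associativity of vertex algebras, while skew symmetry is weakened to
\begin{equation}\label{eintro}
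Y(u,x)v=\sum_i f_i(x)e^{x\D}Y(v^{(i)},-x)u^{(i)},\qquad f_i(x)\in\C((x)).
\end{equation}
They are related to quantum affine algebras through $\phi$-coordinated quasi modules and their covariant version (see \cite{li-phi,li-cov,jklt}). In that application the $f_i$ are nonconstant rational functions of $e^x$.

In \cite{li-main}, Li treated the case of a \emph{constant $\cS$-map}, where all $f_i$ equal $1$. He constructed algebras $\widetilde A_n(V)$ with $\widetilde A_0(V)=\widetilde A(V)$. He then proved Zhu's correspondence for $\widetilde A(V)$ under his Assumption A, a triangular decomposition of an enveloping algebra $\widetilde U(V)$. He verified the assumption for vertex super-algebras and left the general case open. For ordinary vertex algebras, Xu has since extended the correspondence to twisted $\phi$-coordinated modules (see \cite{xu1}) and strengthened it to an isomorphism of categories (see \cite{xu2}). As far as we know, \cite{li-main} has remained the best general result for weak quantum vertex algebras.

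In this paper we allow $V$ to be any weak quantum vertex algebra. We construct quotient spaces $A^\phi_{p,n}(V)$ of $V$ for $p,n\in\N$, and an associative product on
$$\A(V)=\bigoplus_{p,n\in\N}A^\phi_{p,n}(V).$$
We prove that $\N$-graded $\phi$-coordinated $V$-modules are the same as unital $\A(V)$-modules (Theorem \ref{tcategory}). Zhu's correspondence follows for $A^\phi(V)=A^\phi_{0,0}(V)$, and at every level $n$ for $A^\phi_n(V)=A^\phi_{n,n}(V)$ (Theorem \ref{tzhu}). For a constant $\cS$-map we have $A^\phi_n(V)=\widetilde A_n(V)$, so Li's theorem holds without Assumption A (Corollary \ref{cli}).

The same proofs apply to $G$-covariant $\phi$-coordinated quasi modules for any group $G$, subject to a finiteness condition on poles. This condition is empty when $G$ is finite, and it always holds for the image of $V$ on a covariant quasi module.

Let us give some details, taking $G$ trivial. We first show that every $\phi$-coordinated module factors through a fixed quotient of $V$ in which each $f_i(x)$ has the form $h_i(e^x)$ with $h_i(y)$ rational. So suppose that $V$ has this property. For $u,v\in V$, choose $d\in\N$ such that all $y^dh_i(y)$ are regular at $y=0$. Then $A^\phi(V)$ is the quotient of $V$ by the span of $\D V$ and the vectors
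$$\Res_x\frac{e^{(d+1)x}}{(e^x-1)^{d+2+j}}Y(u,x)v\qquad(u,v\in V,\ j\in\N),$$
with the product
$$u*v=\Res_x\frac{e^{(d+1)x}}{(e^x-1)^{d+1}}Y(u,x)v.$$
Note that $d$ depends on the pair $(u,v)$. Huang's formulas are the case $d=0$.

We use no enveloping algebra. We work with linear functionals $\lambda$ on $V$ for which each $\lambda(Y(u,x)v)$ is a rational function of $e^x$. The idea of studying Zhu algebras through such functionals comes from Li's regular representations of vertex operator algebras (see \cite{li-reg1,li-reg2}). The matrix form of $\A(V)$ follows \cite{dj,huang-inf,xu2}. Another function-theoretic proof of the associativity of $\widetilde A(V)$ for vertex algebras is in \cite{veh}. Our key step is to show that (\ref{eintro}) forces the three-point functions of $\lambda$ to be rational as well (Proposition \ref{pthree}). The ideal properties and associativity then come from expanding one rational function in two ways.

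Finally, we determine the limits of these statements. Assumption A is false in general, even if one is free to choose the $\cS$-map. For a nonconstant $\cS$-map, $\widetilde A(V)$ can vanish although irreducible modules exist. If one drops (\ref{eintro}), or allows quasi modules without covariance, then there may be no product on any quotient of $V$ that is compatible with zero modes.

The sections are arranged as follows. Section 2 contains the definitions and the reduction to rational $h_i$. In Section 3 we construct $\A(V)$. In Section 4 we prove the main theorems. Section 5 contains the counterexamples.

\section{$\phi$-coordinated quasi modules and weak quantum vertex algebras of T-type}

In this section we fix the definitions and derive two consequences of skew symmetry. We then show that only algebras of T-type matter for $\phi$-coordinated quasi modules.

For $F\in\C(y)$, we write $F(e^x)$ for its image under the field embedding $\C(y)\to\C((x))$, $y\mapsto e^x$. For $\gamma\in\C^\times$, the order of $F(\gamma e^x)$ at $x=0$ equals the order of $F$ at $y=\gamma$. We let $\iota F\in\C((y^{-1}))$ be the expansion of $F$ at infinity, $\co_jF$ the coefficient of $y^j$ in $\iota F$, and $\deg F$ the largest $j$ with $\co_jF\ne0$. The same notation is used on $U\otimes\C(y)$ for a vector space $U$.

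A \emph{nonlocal vertex algebra} is a vector space $V$ with a vector $\one$ and a linear map $v\mapsto Y(v,x)=\sum_jv_jx^{-j-1}\in\Hom(V,V((x)))$, subject to the following conditions. We have $Y(\one,x)=1$ and $Y(v,x)\one\in v+xV[[x]]$. For $u,v,w\in V$ there is $l\in\N$ with
\begin{equation}\label{eassoc}
(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)w=(x_0+x_2)^lY(Y(u,x_0)v,x_2)w.
\end{equation}
The operator $\D v=v_{-2}\one$ then satisfies (see \cite{li-nonlocal})
\begin{equation}\label{eD}
[\D,Y(v,x)]=Y(\D v,x)=\frac d{dx}Y(v,x),\qquad Y(v,x)\one=e^{x\D}v.
\end{equation}
An \emph{ideal} is a subspace that contains every $u_jv$ whenever it contains $u$ or $v$.

By \cite{li-nonlocal} (see also \cite[Section 3]{li-cov}), a \emph{weak quantum vertex algebra} is the same as a nonlocal vertex algebra in which each pair $u,v$ satisfies a relation
\begin{equation}\label{eskew}
Y(u,x)v=\sum_if_i(x)e^{x\D}Y(v^{(i)},-x)u^{(i)}
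\end{equation}
with finitely many $u^{(i)},v^{(i)}\in V$ and $f_i\in\C((x))$. This relation is equivalent to the $\cS$-Jacobi identity with the same vectors and with coefficients $f_i(-x)$. The algebra is of \emph{T-type} (see \cite{li-cov}) if one can always take $f_i(x)=h_i(e^x)$ with $h_i\in\C(y)$. It has a \emph{constant $\cS$-map} (see \cite{li-main}) if one can always take $f_i=1$. We allow $V=0$.

Put $x_0=x_1-x_2$ and $\M(U)=U[[x_1,x_2]][x_0^{-1},x_1^{-1},x_2^{-1}]$. For distinct $i,j\in\{0,1,2\}$, expansion embeds $\M(U)$ in $U((x_i))((x_j))$. The common value of the two sides of (\ref{eassoc}) lies in $V[[x_0,x_2]][x_0^{-1},x_2^{-1}]$. Dividing it by $x_1^l$ gives an element $\langle u,v,w\rangle(x_1,x_2)\in\M(V)$ with the expansions
$$
\begin{array}{ll}
Y(Y(u,x_0)v,x_2)w&\mbox{in }V((x_2))((x_0)),\\[2pt]
Y(u,x_0+x_2)Y(v,x_2)w&\mbox{in }V((x_0))((x_2)),\\[2pt]
Y(Y(u,x_0)v,x_1-x_0)w&\mbox{in }V((x_1))((x_0)),\\[2pt]
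Y(u,x_1)Y(v,x_2)w&\mbox{in }V((x_1))((x_2)).
\end{array}
$$
The last two follow from the first two by Taylor substitution.

Part (b) of the next lemma is a weak form of the hexagon identity of \cite{ek}.

\begin{lem}\label{lskew}
Let $V$ be a weak quantum vertex algebra and let $u,v,w\in V$.

{\rm (a)} Suppose that (\ref{eskew}) holds. Let $k,l\in\N$ be such that $x^kY(v,x)w$ and all $x^lY(u^{(i)},x)w$ lie in $V[[x]]$. Then
$$x_2^k(x_0+x_2)^lY(Y(u,x_0)v,x_2)w\in V[[x_0,x_2]][x_0^{-1}].$$

{\rm (b)} If $V$ is of T-type, then in $V((x_2))((x_0))$ the series $Y(Y(u,x_0)v,x_2)w$ is a finite sum of terms
$$h'(e^{x_2})\,h''(e^{x_2+x_0})\,e^{x_2\D}Y(w',-x_2)Y(u',x_0)v'$$
with $u',v',w'\in V$ and $h',h''\in\C(y)$.
\end{lem}

\begin{proof}
Comparing expansions in $V((x_2))((x_0))$, we get from (\ref{eD}) and (\ref{eskew}) that
\begin{equation}\label{eswap}
\langle u,v,w\rangle(x_1,x_2)=\sum_if_i(x_1-x_2)\langle v^{(i)},u^{(i)},w\rangle(x_2,x_1).
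\end{equation}

For (a), write $x_1^lx_2^k\langle u,v,w\rangle=(x_0x_1x_2)^{-c}P$ with $c\in\N$ and $P\in V[[x_1,x_2]]$. The expansion of this element in $V((x_1))((x_2))$ has no negative power of $x_2$, so $x_2^c$ divides $P$. By (\ref{eswap}), its expansion in $V((x_2))((x_1))$ has no negative power of $x_1$, so $x_1^c$ divides $P$. Hence $(x_1x_2)^c$ divides $P$, which proves (a).

For (b), write $Y(v,x)w$ as a finite sum of terms $h'(e^x)e^{x\D}Y(w'',-x)v'$. Since $Y(u,x_0+x_2)e^{x_2\D}=e^{x_2\D}Y(u,x_0)$, comparison in $V((x_0))((x_2))$ gives
$$\langle u,v,w\rangle(x_1,x_2)=\sum h'(e^{x_2})e^{x_2\D}\langle u,w'',v'\rangle(x_0,-x_2).$$
By (\ref{eswap}) for the pair $(u,w'')$, each $\langle u,w'',v'\rangle(x_0,-x_2)$ is a finite sum of terms $h''(e^{x_0+x_2})\langle w',u',v'\rangle(-x_2,x_0)$. Now expand in $V((x_2))((x_0))$.
\end{proof}

Let a group $G$ act on $V$ by automorphisms. Let $\chi:G\to\C^\times$ be a character, and put $\Gamma=\chi(G)$. The notions below are taken from \cite{li-phi,li-cov,li-main}.

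\begin{de}\label{dmodule}
Let $V$ be a nonlocal vertex algebra. A \emph{$\phi$-coordinated quasi $V$-module} is a vector space $W$ with a linear map
$$v\mapsto Y_W(v,x)=\sum_{j\in\Z}v_{[j]}x^{-j}\in\Hom(W,W((x)))$$
such that $Y_W(\one,x)=1$ and, for $u,v\in V$, some nonzero $q\in\C[y]$ satisfies
\begin{gather}
q(x_1/x_2)Y_W(u,x_1)Y_W(v,x_2)\in\Hom(W,W((x_1,x_2))),\label{ecomp}\\
q(e^x)Y_W(Y(u,x)v,x_2)=\bigl(q(x_1/x_2)Y_W(u,x_1)Y_W(v,x_2)\bigr)\big|_{x_1=x_2e^x}.\label{ephi}
\end{gather}
It is \emph{$G$-covariant} if $q$ can always be chosen with all roots in $\Gamma$ and
$$Y_W(gv,x)=Y_W(v,\chi(g)x)\qquad(g\in G,\ v\in V).$$
For trivial $G$, a $G$-covariant quasi module is exactly a \emph{$\phi$-coordinated $V$-module}. An \emph{$\N$-grading} is a decomposition $W=\bigoplus_{n\in\N}W[n]$ with $v_{[j]}W[n]\subset W[n-j]$, where $W[n]=0$ for $n<0$.
\end{de}

The sign in the grading is the one used in \cite[Section 3]{li-main}. Morphisms of graded modules preserve degrees. Two graded modules are \emph{equivalent} if they are isomorphic after a shift of degrees. A nonzero graded module is \emph{irreducible} if it has no nonzero proper graded submodule. Note that $\ker Y_W$ is an ideal of $V$, by (\ref{ephi}).

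\begin{lem}\label{lrational}
Let $W$ be a $\phi$-coordinated quasi $V$-module. Let $w\in W$, $w^*\in W^*$ and $j\in\Z$, and put $\lambda(v)=\langle w^*,v_{[j]}w\rangle$. Then $\lambda\circ\D=-j\lambda$. For $u,v,q$ as in Definition \ref{dmodule}, there is $F_{u,v}\in q(y)^{-1}\C[y,y^{-1}]$ with
\begin{equation}\label{etwo}
\lambda(Y(u,x)v)=F_{u,v}(e^x),\qquad \iota F_{u,v}=\sum_{i\in\Z}\langle w^*,u_{[-i]}v_{[j+i]}w\rangle y^i.
\end{equation}
If $W$ is $G$-covariant, then $F_{gu,v}(y)=F_{u,v}(\chi(g)y)$ for $g\in G$.
\end{lem}

\begin{proof}
Let $S(y)\in\C((y^{-1}))$ be the sum in (\ref{etwo}). The part of total degree $-j$ in $\langle w^*,Y_W(u,x_1)Y_W(v,x_2)w\rangle$ is $x_2^{-j}S(x_1/x_2)$. A homogeneous element of $\C((x_1,x_2))$ is a Laurent polynomial, so $P=qS$ lies in $\C[y,y^{-1}]$ by (\ref{ecomp}). The coefficient of $x_2^{-j}$ in (\ref{ephi}) gives $q(e^x)\lambda(Y(u,x)v)=P(e^x)$. Thus $F_{u,v}=P/q$ satisfies (\ref{etwo}).

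Taking $v=\one$ gives $\lambda(e^{x\D}u)=e^{-jx}\lambda(u)$, so $\lambda\circ\D=-j\lambda$. The last assertion follows from $(gu)_{[-i]}=\chi(g)^iu_{[-i]}$.
\end{proof}

Let $K$ be the subfield $\{F(e^x)\mid F\in\C(y)\}$ of $\C((x))$, and fix a $K$-linear projection $\pi:\C((x))\to K$. For a weak quantum vertex algebra $V$, let $I$ be the ideal generated by the coefficients of the series
\begin{equation}\label{eI}
Y(u,x)v-\sum_i\pi(f_i)\,e^{x\D}Y(v^{(i)},-x)u^{(i)},
\end{equation}
one series for each relation (\ref{eskew}) that holds in $V$.

\begin{prop}\label{preduce}
The ideal $I$ is stable under all automorphisms of $V$, and $V/I$ is of T-type. Moreover, $I\subset\ker Y_W$ for every $\phi$-coordinated quasi $V$-module $W$.
\end{prop}

\begin{proof}
The first two assertions are immediate from the definition of $I$. Let $\lambda$ be as in Lemma \ref{lrational}. Applying $\lambda$ to (\ref{eskew}) gives
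$$F_{u,v}(e^x)=\sum_if_i(x)\,e^{-jx}F_{v^{(i)},u^{(i)}}(e^{-x}).$$
All factors other than the $f_i$ lie in $K$. Applying $\pi$, we obtain the same equation with $\pi(f_i)$ in place of $f_i$. So $\lambda$ annihilates the coefficients of (\ref{eI}). As $w$, $w^*$ and $j$ are arbitrary, these coefficients lie in the ideal $\ker Y_W$.
\end{proof}

For covariant modules we use the following condition.
\begin{itemize}
\item[(F)] For all $u,v\in V$, the set $\{\chi(g)\mid g\in G,\ Y(gu,x)v\notin V[[x]]\}$ is finite.
\end{itemize}

\begin{rem}\label{rfinite}
Condition (F) holds when $\Gamma$ is finite, in particular when $G$ is trivial. It passes to quotients by $G$-stable ideals. It also holds for $V/\ker Y_W$ whenever $W$ is a $G$-covariant quasi module. Indeed, Lemma \ref{lrational} gives $\lambda(Y(gu,x)v)=F_{u,v}(\chi(g)e^x)$, which has no pole unless $q(\chi(g))=0$. Thus every covariant quasi module is a module for a quotient satisfying (F).
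\end{rem}

\section{Rational functionals and associative algebras $A^\phi_n(V)$}

In this section we define the spaces $A^\phi_{p,n}(V)$ and identify their duals. We then use three-point functions to prove that they form an associative algebra. Throughout the section, $V$ is of T-type and satisfies (F). We omit $G$ and $\chi$ from the notation.

For $p\in\Z$, let $R_p$ be the space of rational functions of degree at most $p$ whose finite poles lie in $\Gamma\cup\{0\}$. It is stable under $y\frac d{dy}$.

\begin{de}\label{dfunctional}
For $p,n\in\N$, let $\F_{p,n}$ be the space of all $\lambda\in V^*$ such that, for $u,v\in V$ and $g\in G$,
\begin{itemize}
\item[(R1)] $\lambda(\D v)=(p-n)\lambda(v)$;
\item[(R2)] $\lambda(Y(u,x)v)=F^\lambda_{u,v}(e^x)$ for some $F^\lambda_{u,v}\in R_p$;
\item[(R3)] $F^\lambda_{gu,v}(y)=F^\lambda_{u,v}(\chi(g)y)$.
\end{itemize}
\end{de}

The function $F^\lambda_{u,v}$ is unique and is bilinear in $u,v$. From (\ref{eD}) and (R1) we get
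\begin{gather}
F^\lambda_{\one,v}=\lambda(v),\qquad F^\lambda_{u,\one}=\lambda(u)y^{p-n},\label{eunit}\\
F^\lambda_{\D u,v}=y\frac d{dy}F^\lambda_{u,v},\qquad F^\lambda_{u,\D v}=\Bigl(p-n-y\frac d{dy}\Bigr)F^\lambda_{u,v}.\label{ederiv}
\end{gather}

We next describe $\F_{p,n}$ by explicit linear equations. For $\gamma\in\Gamma$, fix $g_\gamma\in G$ with $\chi(g_\gamma)=\gamma$, taking $g_1=1$. Let $k_\gamma(u,v)$ be the least $k\in\N$ with $x^kY(g_\gamma u,x)v\in V[[x]]$. For each pair $u,v$, fix a relation (\ref{eskew}) with $f_i=h_i(e^x)$. Fix also $d=d(u,v)\in\N$ such that all $y^dh_i(y)$ are regular at $0$. By (F), we have polynomials
$$q_{u,v}(y)=\prod_{\gamma\in\Gamma}(y-\gamma)^{k_\gamma(u,v)},\qquad Q_{u,v}(y)=y^d\prod_{\gamma\ne1}(y-\gamma)^{k_\gamma(u,v)}.$$
Define $c^n_i(u,v)\in V$ by
\begin{equation}\label{ec}
(1+z)^nQ_{u,v}(1+z)\,Y(u,\log(1+z))v=\sum_{i\ge-k_1(u,v)}c^n_i(u,v)z^i.
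\end{equation}
For $p,m,n\in\N$, set
\begin{gather}
Y_{p,n}(u,v;y)=\frac1{y^nQ_{u,v}(y)}\sum_{i\le p+n+\deg Q_{u,v}}c^n_i(u,v)(y-1)^i\ \in V\otimes R_p,\label{eYpn}\\
u*_{p,m,n}v=\co_{p-m}Y_{p,n}(u,v;y).\label{eproduct}
\end{gather}

\begin{de}\label{dO}
Let $O_{p,n}(V)$ be the span of the vectors
\begin{gather*}
\D v-(p-n)v,\qquad c^n_i(u,v)\quad(i>p+n+\deg Q_{u,v}),\\
(gu)*_{p,m,n}v-\chi(g)^{p-m}\,u*_{p,m,n}v\quad(g\in G,\ m\in\N),
\end{gather*}
for $u,v\in V$. Put $A^\phi_{p,n}(V)=V/O_{p,n}(V)$, and write $[v]_{p,n}$ for the class of $v$.
\end{de}

\begin{lem}\label{ldual}
The space $\F_{p,n}$ is the annihilator of $O_{p,n}(V)$ in $V^*$. For $\lambda\in\F_{p,n}$ we have
\begin{equation}\label{edual}
F^\lambda_{u,v}=\lambda(Y_{p,n}(u,v;y)),\qquad\lambda(u*_{p,m,n}v)=\co_{p-m}F^\lambda_{u,v}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda\in\F_{p,n}$. Applying $\lambda$ to (\ref{eskew}) gives
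$$F^\lambda_{u,v}(y)=y^{p-n}\sum_ih_i(y)F^\lambda_{v^{(i)},u^{(i)}}(y^{-1}).$$
For $F\in R_p$, the function $y^pF(y^{-1})$ is regular at $0$. Hence $y^{n+d}F^\lambda_{u,v}$ is regular at $0$. By (R3), $F^\lambda_{u,v}(\gamma e^x)=\lambda(Y(g_\gamma u,x)v)$, so the pole at $\gamma\in\Gamma$ has order at most $k_\gamma(u,v)$.

It follows that $y^nQ_{u,v}F^\lambda_{u,v}$ is a Laurent polynomial in $y-1$ of degree at most $p+n+\deg Q_{u,v}$. By (\ref{ec}), its coefficients are the numbers $\lambda(c^n_i(u,v))$. This proves (\ref{edual}) and shows that $\lambda$ kills the second family in Definition \ref{dO}. It kills the first family by (R1), and the third by (R3) and (\ref{edual}).

Conversely, suppose that $\lambda$ kills $O_{p,n}(V)$. The first family gives (R1). The second gives (R2), with $F^\lambda_{u,v}=\lambda(Y_{p,n}(u,v;y))$. The third says that the two sides of (R3) have the same expansion at infinity.
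\end{proof}

Consequently, $O_{p,n}(V)$ and the class $[u*_{p,m,n}v]_{p,n}$ are independent of the choices made above, and this class is bilinear in $u,v$.

We come to the key step. Below, the substitutions $s=e^{x_0}$ and $t=e^{x_2}$ are understood as embeddings of $\C(s,t)$ into $\C(t)((x_0))$ and $\C(s)((x_2))$, respectively.

\begin{prop}\label{pthree}
Let $\lambda\in\F_{p,n}$ and $u,v,w\in V$. There is a unique $T=T_{u,v,w}\in\C(s,t)$ such that
\begin{align}
T(e^{x_0},t)&=\sum_{j\in\Z}F^\lambda_{u_jv,w}(t)\,x_0^{-j-1},\label{eL}\\
T(s,e^{x_2})&=\sum_{j\in\Z}F^\lambda_{u,v_jw}(se^{x_2})\,x_2^{-j-1}.\label{eM}
\end{align}
It has the form
\begin{equation}\label{eT}
T(s,t)=\frac{\sum_iH_i(s)t^i}{q_2(t)\,q_3(st)}.
\end{equation}
Here $q_2,q_3$ are monic polynomials with roots in $\Gamma$, the sum runs over finitely many integers $i\le p+\deg q_2+\deg q_3$, and $H_i\in R_{p+\deg q_3}$.
\end{prop}

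\begin{proof}
Uniqueness follows from either (\ref{eL}) or (\ref{eM}). Denote their right-hand sides by $L$ and $M$. With $u^{(i)}$ taken from the relation (\ref{eskew}) for $(u,v)$, put
$$q_2=q_{v,w},\qquad q_3=\prod_iq_{u^{(i)},w},\qquad H=q_2(t)\,q_3(te^{x_0})\,L.$$
Each coefficient of $H$, as a series in $x_0$, lies in $R_{p+\deg q_2+\deg q_3}$.

\medskip
{\bf Claim 1:} These coefficients have no poles in $\Gamma$.

Let $\gamma\in\Gamma$ and $g=g_\gamma$. By (R3), substituting $t=\gamma e^{x_2}$ in each coefficient of $H$ gives
\begin{equation}\label{egamma}
q_2(\gamma e^{x_2})\,q_3(\gamma e^{x_0+x_2})\,\lambda\bigl(Y(Y(gu,x_0)gv,x_2)w\bigr).
\end{equation}
The first factor is divisible by $x_2^k$, where $k=k_\gamma(v,w)$. The second is divisible by $(x_0+x_2)^l$, where $l=\sum_ik_\gamma(u^{(i)},w)$. Applying $g$ to (\ref{eskew}) gives a relation for $(gu,gv)$ with the vectors $gu^{(i)},gv^{(i)}$. So by Lemma \ref{lskew}(a), the series (\ref{egamma}) has no negative power of $x_2$.

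\medskip
{\bf Claim 2:} The orders of the poles of these coefficients at $t=0$ have a common bound.

By Lemma \ref{lskew}(b) and (R1), $L$ is a finite sum of terms
$$h'(t)\,h''(te^{x_0})\,t^{p-n}\sum_jF^\lambda_{w',u'_jv'}(t^{-1})\,x_0^{-j-1}.$$
Every $t^pF^\lambda_{w',u'_jv'}(t^{-1})$ is regular at $0$. The coefficient of $x_0^k$ in $h''(te^{x_0})$ is $\frac1{k!}(t\frac d{dt})^kh''(t)$, and $t\frac d{dt}$ does not increase the order of a pole at $0$. This proves the claim.

\medskip
By Claims 1 and 2, we have $H=\sum_i\eta_i(x_0)t^i$ with $\eta_i\in\C((x_0))$, where $i$ runs over a finite set of integers at most $p+\deg q_2+\deg q_3$.

\medskip
{\bf Claim 3:} $\eta_i(x_0)=H_i(e^{x_0})$ for some $H_i\in R_{p+\deg q_3}$.

In $\M(\C)$ we have
$$\sum_i\eta_i(x_0)e^{ix_2}=q_2(e^{x_2})\,q_3(e^{x_0+x_2})\,\lambda(\langle u,v,w\rangle),$$
because the two sides have the same expansion in $\C((x_2))((x_0))$. Expanding in $\C((x_0))((x_2))$ instead, we get
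\begin{equation}\label{eother}
\sum_i\eta_i(x_0)e^{ix_2}=\bigl(q_2(e^{x_2})\,q_3(se^{x_2})\,M\bigr)\big|_{s=e^{x_0}}.
\end{equation}
Since $R_p$ is stable under $s\frac d{ds}$, the series in parentheses lies in $R_{p+\deg q_3}((x_2))$. Take the coefficient of $x_2^k$. It shows that for each $k\in\N$, the series $\sum_ii^k\eta_i(x_0)$ equals $F(e^{x_0})$ for some $F\in R_{p+\deg q_3}$. As only finitely many $i$ occur, we may invert a Vandermonde matrix. This proves the claim.

\medskip
Define $T$ by (\ref{eT}). Then (\ref{eL}) holds by the definition of $H$, and (\ref{eM}) follows from (\ref{eother}).
\end{proof}

\begin{thm}\label{talgebra}
The rule
$$[u]_{p,m}\,[v]_{m',n}=\delta_{m,m'}\,[u*_{p,m,n}v]_{p,n}$$
defines an associative product on $\A(V)=\bigoplus_{p,n\in\N}A^\phi_{p,n}(V)$. The elements $e_n=[\one]_{n,n}$ are orthogonal idempotents, and $e_p\A(V)e_n=A^\phi_{p,n}(V)$.
\end{thm}

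\begin{proof}
Let $\lambda\in\F_{p,n}$, $u,v,w\in V$ and $m,r\in\N$. By (\ref{edual}), we have linear functionals
$$\lambda'=\lambda(\,\cdot\,*_{p,m,n}w),\qquad\lambda''=\lambda(u*_{p,r,n}\,\cdot\,).$$
We show that $\lambda'\in\F_{p,m}$ and $\lambda''\in\F_{r,n}$. For both, (R1) follows from (\ref{ederiv}) and (\ref{edual}).

Expand $T=T_{u,v,w}$ at $t=\infty$, and also at $s=\infty$. By (\ref{eT}), the two expansions have the form
\begin{equation}\label{eexpand}
\sum_{m\ge0}T_m(s)\,t^{p-m}\qquad\mbox{and}\qquad\sum_{r\ge0}T^r(t)\,(st)^{p-r}.
\end{equation}
Here $T_m$ is a finite linear combination of functions $H_i(s)s^{-k}$ with $k\ge\deg q_3$, so $T_m\in R_p$. Likewise $t^{p-r}T^r$ is a finite linear combination of functions $t^{i-k}/q_2(t)$ with $k\ge\deg q_3$. These lie in $R_p$, so $T^r\in R_r$.

The substitution $s=e^{x_0}$ in $T$ commutes with expansion at $t=\infty$. Indeed, in either order the result is the quotient (\ref{eT}) computed in the ring $\C[[x_0,t^{-1}]][x_0^{-1},t]$, where the denominator is a unit. In the same way, using the ring $\C[[x_2,s^{-1}]][x_2^{-1},s]$, the substitution $t=e^{x_2}$ commutes with expansion at $s=\infty$. Therefore (\ref{eL}), (\ref{eM}) and (\ref{edual}) give
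\begin{equation}\label{eprimes}
T_m(e^{x_0})=\lambda'(Y(u,x_0)v),\qquad T^r(e^{x_2})=\lambda''(Y(v,x_2)w).
\end{equation}
Since $\lambda'$ does not depend on $u,v$ and $\lambda''$ does not depend on $v,w$, this proves (R2) for both.

Let $g\in G$ and $\gamma=\chi(g)$. By (R3), equations (\ref{eM}) and (\ref{eL}) give respectively
$$T_{gu,v,w}(s,t)=T_{u,v,w}(\gamma s,t),\qquad T_{gu,gv,w}(s,t)=T_{u,v,w}(s,\gamma t).$$
Hence also $T_{u,gv,w}(s,t)=T_{u,v,w}(\gamma^{-1}s,\gamma t)$. So replacing $u$ by $gu$ changes $T_m(s)$ to $T_m(\gamma s)$, and replacing $v$ by $gv$ changes $T^r(t)$ to $T^r(\gamma t)$. This proves (R3) for $\lambda'$ and $\lambda''$.

By Lemma \ref{ldual}, $\lambda'$ kills $O_{p,m}(V)$ and $\lambda''$ kills $O_{r,n}(V)$. Since $\lambda$ ranges over the full dual of $A^\phi_{p,n}(V)$, the product is well defined.

For associativity, regard $T$ as an element of $\C[[s^{-1},t^{-1}]][s,t]$, where its denominator is again a unit. We compute its coefficient of $s^{p-r}t^{p-m}$ from each expansion in (\ref{eexpand}). By (\ref{eprimes}) and (\ref{edual}), the two results are
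\begin{align*}
\co_{p-r}T_m&=\lambda\bigl((u*_{p,r,m}v)*_{p,m,n}w\bigr),\\
\co_{r-m}T^r&=\lambda\bigl(u*_{p,r,n}(v*_{r,m,n}w)\bigr).
\end{align*}
So the product is associative. Finally, (\ref{eunit}) gives $e_p[v]_{p,n}=[v]_{p,n}=[v]_{p,n}e_n$, which implies the remaining assertions.
\end{proof}

In particular, $A^\phi_n(V)=A^\phi_{n,n}(V)$ is an associative algebra with identity $e_n$, and $A^\phi_{p,n}(V)$ is an $A^\phi_p(V)$-$A^\phi_n(V)$-bimodule. We write $A^\phi(V)=A^\phi_0(V)$.

\section{Associating $\N$-graded $\phi$-coordinated modules to $A^\phi_n(V)$-modules}

In this section we identify $\N$-graded modules with $\A(V)$-modules. We then deduce Zhu's correspondence at every level, and we specialize to constant $\cS$-maps.

Let $V$ be any weak quantum vertex algebra satisfying (F). For trivial $G$ this is no restriction. If $V$ is not of T-type, we define $O_{p,n}(V)$ as the preimage of $O_{p,n}(V/I)$ and set $\A(V)=\A(V/I)$, with $I$ as in Proposition \ref{preduce}. By that proposition, $V$ and $V/I$ have the same covariant quasi modules. So in the proofs we may assume that $V$ is of T-type.

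Following \cite{dlm,li-main}, for a quasi module $W$ and $n\in\N$ put
$$\Omega_n(W)=\{w\in W\mid v_{[j]}w=0\mbox{ for all }v\in V,\ j>n\}.$$
We call an $\A(V)$-module $W$ \emph{unital} if $W=\bigoplus_ne_nW$.

\begin{prop}\label{pomega}
Let $W$ be a $G$-covariant $\phi$-coordinated quasi $V$-module. Then $v_{[n-p]}\Omega_n(W)\subset\Omega_p(W)$ for $v\in V$ and $p,n\in\N$. The external direct sum $\bigoplus_n\Omega_n(W)$ is a unital $\A(V)$-module, on which $[v]_{p,n}$ acts as $v_{[n-p]}:\Omega_n(W)\to\Omega_p(W)$ and kills the other summands.
\end{prop}

\begin{proof}
Let $w\in\Omega_n(W)$, $w^*\in W^*$ and $p\in\Z$, and put $\lambda(v)=\langle w^*,v_{[n-p]}w\rangle$. Lemma \ref{lrational} gives
\begin{equation}\label{emodes}
\iota F_{u,v}=\sum_{m\ge0}\langle w^*,u_{[m-p]}v_{[n-m]}w\rangle\,y^{p-m}.
\end{equation}
If $p<0$, then $\lambda=0$ and hence $F_{u,v}=0$. So $u_{[j]}v_{[n-m]}w=0$ for all $j>m$, which is the first assertion.

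If $p\ge0$, then Lemma \ref{lrational} and (\ref{emodes}) show that $\lambda\in\F_{p,n}$. By Lemma \ref{ldual}, the vector $v_{[n-p]}w$ depends only on $[v]_{p,n}$, and
$$(u*_{p,m,n}v)_{[n-p]}w=u_{[m-p]}v_{[n-m]}w.$$
Together with $\one_{[0]}=1$, this gives the second assertion.
\end{proof}

Our first main result is the following.

\begin{thm}\label{tcategory}
The category of $\N$-graded $G$-covariant $\phi$-coordinated quasi $V$-modules is isomorphic to the category of unital $\A(V)$-modules, by
\begin{equation}\label{edict}
W[n]=e_nW,\qquad Y_W(v,x)w=\sum_{p\in\N}[v]_{p,n}w\;x^{p-n}\quad(w\in W[n]).
\end{equation}
Moreover, $v\in O_{p,n}(V)$ if and only if $v_{[n-p]}W[n]=0$ for all such modules $W$. In particular, for trivial $G$ and every weak quantum vertex algebra $V$, the $\N$-graded $\phi$-coordinated $V$-modules are exactly the unital $\A(V)$-modules.
\end{thm}

\begin{proof}
If $W$ is an $\N$-graded module, then $W[n]\subset\Omega_n(W)$. By Proposition \ref{pomega}, $W$ is a unital $\A(V)$-module satisfying (\ref{edict}).

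Conversely, let $W$ be a unital $\A(V)$-module, and define the grading and $Y_W$ by (\ref{edict}). Then $Y_W(v,x)w\in W((x))$ and $v_{[j]}W[n]\subset W[n-j]$. Since $\D\one=0$, we have $[\one]_{p,n}=0$ for $p\ne n$, so $Y_W(\one,x)=1$. By (\ref{eunit}) and (R3), $[gv]_{p,n}=\chi(g)^{p-n}[v]_{p,n}$, so $Y_W(gv,x)=Y_W(v,\chi(g)x)$.

Let $u,v\in V$, and put $q=q_{u,v}$ and $d=d(u,v)$. For $w\in W[n]$, set
$$\Phi_p(y)=[Y_{p,n}(u,v;y)]_{p,n}\,w\ \in W[p]\otimes R_p.$$
By (\ref{eproduct}), the $W[p]$-component of $Y_W(u,x_1)Y_W(v,x_2)w$ is
$$\sum_{m\ge0}[u]_{p,m}[v]_{m,n}w\;x_1^{p-m}x_2^{m-n}=x_2^{p-n}(\iota\Phi_p)(x_1/x_2).$$
By (\ref{eYpn}), $q\Phi_p$ is a Laurent polynomial with exponents between $-n-d$ and $p+\deg q$. Hence, in
\begin{equation}\label{esum}
q(x_1/x_2)Y_W(u,x_1)Y_W(v,x_2)w=\sum_{p\ge0}x_2^{p-n}(q\Phi_p)(x_1/x_2),
\end{equation}
the exponents of $x_1$ are at least $-n-d$ and those of $x_2$ are at least $-n-\deg q$. As $q$ does not depend on $w$, this proves (\ref{ecomp}).

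The terms of (\ref{ec}) omitted in (\ref{eYpn}) lie in $O_{p,n}(V)$, so $\Phi_p(e^x)=[Y(u,x)v]_{p,n}w$. Putting $x_1=x_2e^x$ in (\ref{esum}) therefore gives (\ref{ephi}).

The two constructions are inverse to each other and give the same morphisms. For the assertion about $O_{p,n}(V)$, the ``only if'' part is contained in (\ref{edict}). For the ``if'' part, take $W=\A(V)e_n$, where $v_{[n-p]}e_n=[v]_{p,n}$.
\end{proof}

The theorem describes $O_{p,n}(V)$ and the product in terms of modules alone. So $\A(V)$ does not depend on the projection $\pi$.

For an $A^\phi_n(V)$-module $U$, set (cf.\ \cite{dj})
$$M_n(U)=\A(V)e_n\otimes_{A^\phi_n(V)}U=\bigoplus_{p\in\N}A^\phi_{p,n}(V)\otimes_{A^\phi_n(V)}U.$$
By Theorem \ref{tcategory}, this is an $\N$-graded $G$-covariant $\phi$-coordinated quasi $V$-module. It is generated by $M_n(U)[n]=U$. We can now prove Zhu's correspondence.

\begin{thm}\label{tzhu}
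Let $n\in\N$.

{\rm (a)} For any $A^\phi_n(V)$-module $U$ and any $G$-covariant $\phi$-coordinated quasi $V$-module $W$, graded or not, restriction gives an isomorphism
$$\Hom_V(M_n(U),W)\simeq\Hom_{A^\phi_n(V)}(U,\Omega_n(W)),$$
where $\Hom_V$ denotes homomorphisms of ungraded modules.

{\rm (b)} The map $W\mapsto W[n]$ is a bijection from the isomorphism classes of irreducible $\N$-graded $G$-covariant $\phi$-coordinated quasi $V$-modules with $W[n]\ne0$ onto the isomorphism classes of irreducible $A^\phi_n(V)$-modules.

{\rm (c)} Let $G$ be trivial. For every weak quantum vertex algebra $V$, the equivalence classes of irreducible $\N$-graded $\phi$-coordinated $V$-modules correspond bijectively to the isomorphism classes of irreducible $A^\phi(V)$-modules.
\end{thm}

\begin{proof}
(a) A $V$-homomorphism $M_n(U)\to W$ sends $U$ into $\Omega_n(W)$ and is determined by its restriction to $U$. Conversely, by Proposition \ref{pomega}, an $A^\phi_n(V)$-homomorphism $U\to\Omega_n(W)$ extends to an $\A(V)$-homomorphism $M_n(U)\to\bigoplus_p\Omega_p(W)$. We compose it with the summation map $\bigoplus_p\Omega_p(W)\to W$, which commutes with every $v_{[j]}$.

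(b) By Theorem \ref{tcategory}, this is the usual statement about an idempotent in an algebra (cf.\ \cite[Section 6.2]{green}). If $W$ is irreducible and $0\ne w\in W[n]$, then $\A(V)w=W$, so $A^\phi_n(V)w=W[n]$. Thus $W[n]$ is irreducible.

Now let $U$ be irreducible. An $\A(V)$-submodule of $M_n(U)$ is proper exactly when its component of degree $n$ is zero. So $M_n(U)$ has a unique irreducible quotient $L_n(U)$, and $L_n(U)[n]=U$. Any irreducible $W$ with $W[n]\simeq U$ is a quotient of $M_n(U)$, and hence is isomorphic to $L_n(U)$.

(c) A nonzero $\N$-graded module has exactly one shift that is $\N$-graded with $W[0]\ne0$. Apply (b) with $n=0$.
\end{proof}

Recall from \cite{li-main} that $\widetilde A_n(V)$ is the quotient of $V$ by the span of $\D V$ and the vectors $\Res_x\frac{e^{(n+1)x}}{(e^x-1)^{2n+2}}Y(u,x)v$, with the product
$$u\,\tilde*_n\,v=\sum_{k=0}^n\binom{-n-1}k\Res_x\frac{e^{(n+1)x}}{(e^x-1)^{n+k+1}}Y(u,x)v.$$

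\begin{coro}\label{cli}
Let $G$ be trivial. Suppose that $V$ has a constant $\cS$-map, or more generally that $V$ is of T-type and all $h_i$ can be chosen regular at $0$. Then $A^\phi_n(V)=\widetilde A_n(V)$ for all $n\in\N$. In particular, Theorem \ref{tzhu} holds for the algebras $\widetilde A_n(V)$ without Assumption A.
\end{coro}

\begin{proof}
We may take $d=0$. Then $Q_{u,v}=1$ and
$$c^n_i(u,v)=\Res_x\frac{e^{(n+1)x}}{(e^x-1)^{i+1}}Y(u,x)v.$$
Integration by parts gives $c^n_i(\D u,v)=(i-n)c^n_i(u,v)+(i+1)c^n_{i+1}(u,v)$. By induction on $i$, the space $O_{n,n}(V)$ is spanned by $\D V$ and the vectors $c^n_{2n+1}(u,v)$. By (\ref{eproduct}),
$$u*_{n,n,n}v=\sum_{k=0}^n(-1)^k\binom{n+k}n c^n_{n+k}(u,v)=u\,\tilde*_n\,v.\qedhere$$
\end{proof}

\begin{rem}
Let $g$ be an automorphism of finite order $\ell$, and let $V'$ be $V$ with the vertex operator map $Y(\cdot,\ell x)$. Replacing $Y_W(v,x)$ by $Y_W(v,x^\ell)$ turns the axioms of a $g$-twisted $\phi$-coordinated $V$-module (see \cite{xu1}) into those of a $\langle g\rangle$-covariant $\phi$-coordinated quasi $V'$-module, with $\chi(g)$ a primitive $\ell$-th root of unity. Here one uses that a polynomial with roots in $\Gamma$ divides a power of $y^\ell-1$. So Theorems \ref{tcategory} and \ref{tzhu} cover twisted modules for all weak quantum vertex algebras. For vertex algebras, the twisted correspondence and an isomorphism of categories are due to Xu (see \cite{xu1,xu2}).
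\end{rem}

\section{Counterexamples}

In this section we show that $\widetilde A(V)$ cannot replace $A^\phi(V)$, that Assumption A can fail, and that Theorem \ref{tzhu}(c) does not extend to nonlocal vertex algebras or to arbitrary quasi modules. The group $G$ is trivial. We regard a unital associative algebra with a derivation $\partial$ as a nonlocal vertex algebra, with $Y(u,x)v=(e^{x\partial}u)v$ and $\D=\partial$.

\begin{example}
Let $B=\bigoplus_{i\in\Z}B_i$ be a graded algebra, with $\partial=i$ on $B_i$. For $u\in B_i$ and $v\in B_j$,
$$Y(u,x)v=e^{ix}uv=e^{-jx}e^{x\D}Y(\one,-x)uv.$$
So $B$ is a weak quantum vertex algebra of T-type. Here $F^\lambda_{u,v}=\lambda(uv)y^i$, and Lemma \ref{ldual} gives
$$A^\phi(B)=B_0\Big/\sum_{i>0}B_iB_{-i}.$$
On the other hand, $\Res_x\frac{e^x}{(e^x-1)^2}Y(u,x)v=i\,uv$. So $B_iB$ vanishes in $\widetilde A(B)$ for every $i\ne0$.

Take $B=\End W$, where $W=W[0]\oplus W[1]$ and both summands have dimension one. Then $\widetilde A(B)=0$ and $A^\phi(B)=\C$. The space $W$, with $Y_W(u,x)=x^iu$ for $u\in B_i$, is an irreducible $\N$-graded $\phi$-coordinated module.
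\end{example}

We now recall Assumption A from \cite[Section 3]{li-main}. Let $V$ have a constant $\cS$-map. Choose a linear map $u\otimes v\mapsto\sum_iv^{(i)}\otimes u^{(i)}$ for which (\ref{eskew}) holds with $f_i=1$. The algebra $\widetilde U(V)$ has generators $u[n]$ for $u\in V$ and $n\in\Z$, linear in $u$, and relations
\begin{gather*}
\one[n]=\delta_{n,0},\qquad(\D u)[n]=-nu[n],\\
u[m]v[n]-\sum_iv^{(i)}[n]u^{(i)}[m]=\sum_{j\ge0}\frac{m^j}{j!}(u_jv)[m+n].
\end{gather*}
Let $\widetilde U_{<0}$ and $\widetilde U_{\ge0}$ be the subalgebras generated by the $u[n]$ with $n<0$ and with $n\ge0$. Assumption A asks that multiplication $\widetilde U_{<0}\otimes\widetilde U_{\ge0}\to\widetilde U(V)$ be bijective.

\begin{prop}\label{pA}
There is a weak quantum vertex algebra with a constant $\cS$-map for which Assumption A fails, for every choice of the linear map above.
\end{prop}

\begin{proof}
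Let $E=\C a\oplus\C b\oplus C$ with $C=\C^2$. Choose noncommuting $\alpha,\beta\in{\rm GL}(C)$. Let $\sigma$ be the involution of $E\otimes E$ that is the flip on $C\otimes C$ and on $(\C a\oplus\C b)^{\otimes2}$, and that satisfies
$$\sigma(a\otimes c)=\alpha c\otimes a,\qquad\sigma(b\otimes c)=\beta c\otimes b\qquad(c\in C).$$
Put $V_1=\C[\partial]\otimes E$, and let $\partial_1,\partial_2$ denote $\partial$ acting on the two factors of a tensor square. Extend $\sigma$ to $V_1\otimes V_1$ by $\sigma\partial_1=\partial_2\sigma$ and $\sigma\partial_2=\partial_1\sigma$. Let
$$V=\C\oplus V_1\oplus V_2,\qquad V_2=(V_1\otimes V_1)/{\rm Im}(1-\sigma).$$
This is a graded quotient of the tensor algebra of $V_1$, with derivation $\partial$. Extend $\sigma$ to $V\otimes V$ by the flip on the remaining summands.

Since $u_jv=0$ for $j\ge0$, the $\cS$-Jacobi identity with constant coefficients amounts to
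\begin{equation}\label{eloc}
Y(u,x_1)Y(v,x_2)=\sum_iY(v^{(i)},x_2)Y(u^{(i)},x_1).
\end{equation}
By construction this holds with $\sum_iv^{(i)}\otimes u^{(i)}=\sigma(u\otimes v)$. So $V$ has a constant $\cS$-map. Let $\sigma'$ be any linear map for which (\ref{eloc}) holds.

\medskip
{\bf Claim:} The image of $\sigma'-\sigma$ lies in $J=V_2\otimes V+V\otimes V_2$.

Let $\xi$ be a component of fixed total degree of an element of this image. By (\ref{eloc}), multiplication $V\otimes V\to V$ kills every $\partial_1^i\partial_2^j\xi$. In degrees $0$ and $1$ this forces $\xi=0$, since $\partial$ is injective on $V_1$. In degrees at least $3$ we have $\xi\in J$.

In degree $2$, let $\eta$ be the component of $\xi$ in $V_1\otimes V_1$, and put $\zeta=\partial_1\partial_2\xi=\partial_1\partial_2\eta$. Both $\zeta$ and $\partial_1\zeta$ lie in ${\rm Im}(1-\sigma)=\ker(1+\sigma)$. Hence
$$\partial_1\zeta=-\sigma\partial_1\zeta=-\partial_2\sigma\zeta=\partial_2\zeta.$$
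As $V_1\otimes V_1$ is free over $\C[\partial_1,\partial_2]$, we get $\zeta=0$ and $\eta=0$. This proves the claim.

\medskip
Form $\widetilde U(V)$ using $\sigma'$. Let $\overline U$ be the algebra with generators $e[n]$, linear in $e\in E$, and with the homogeneous quadratic relations $u[m]v[n]=\sum_iv^{(i)}[n]u^{(i)}[m]$ given by $\sigma$ on $E\otimes E$. By the claim, there is a homomorphism $\theta:\widetilde U(V)\to\overline U$ that sends $(\partial^ke)[n]$ to $(-n)^ke[n]$ and kills $v[n]$ for $v\in V_2$. The claim also shows that $\sigma'$ preserves $J$ and agrees with $\sigma$ modulo $J$.

Choose $c\in C$ with $\alpha\beta c\ne\beta\alpha c$. We rewrite $a[1]b[2]c[-1]$ in two ways, using the relations of $\widetilde U(V)$. In the first, we move the mode with index $-1$ to the left in two steps. In the second, we exchange the first two modes and then do the same. This gives two elements of $\widetilde U_{<0}\otimes\widetilde U_{\ge0}$ with the same product. Their images under $\theta\otimes\theta$ are
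$$(\alpha\beta c)[-1]\otimes a[1]b[2]\qquad\mbox{and}\qquad(\beta\alpha c)[-1]\otimes b[2]a[1].$$
In $\overline U$ we have $a[1]b[2]=b[2]a[1]\ne0$, since killing the modes of $C$ leaves a polynomial algebra. The map $e\mapsto e[-1]$ is injective, since the relations are quadratic. So the two images differ, and multiplication is not injective.
\end{proof}

Suppose that a quotient space of $V$ carries a product, and that $v\mapsto v_{[0]}$ makes each lowest level $W[0]$ a module for it. Then for every $a\in V$ there is $c\in V$ with $c_{[0]}=(a_{[0]})^2$ on all these $W[0]$. Our last result shows that even this can fail outside the setting of Section 4.

\begin{prop}\label{pnogo}
Let $V$ be the free associative algebra on $a,\partial a,\partial^2a,\dots$, which is a nonlocal vertex algebra. Let $\overline V$ be its largest commutative quotient, which is a vertex algebra.

{\rm (a)} For each $c\in V$ there is an irreducible $\N$-graded $\phi$-coordinated $V$-module $W$ with $c_{[0]}\ne(a_{[0]})^2$ on $W[0]$.

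{\rm (b)} For each $c\in\overline V$ there is an irreducible $\N$-graded $\phi$-coordinated quasi $\overline V$-module $W$ with $c_{[0]}\ne(a_{[0]})^2$ on $W[0]$.
\end{prop}

\begin{proof}
We use the standard exponential vertex operators. Let $\mu\in\C$. Let $P\in\C(t)$ be regular at $0$ and $1$ with $P(0)=1$, and write $\log P=\sum_{k\ge1}\beta_kt^k$. On $W=\C[\xi_1,\xi_2,\dots]$, graded by $\deg\xi_k=k$, put
$$E^+(x)=\exp\Bigl(\sum_{k\ge1}\xi_kx^k\Bigr),\qquad E^-(x)=\exp\Bigl(\sum_{k\ge1}\beta_kx^{-k}\frac{\partial}{\partial\xi_k}\Bigr).$$
Then $E^-(x_1)E^+(x_2)=P(x_2/x_1)E^+(x_2)E^-(x_1)$. Write $a(z)=e^{z\partial}a$, and define $Y_W$ on $V$ by
\begin{equation}\label{efock}
Y_W(a(z_1)\cdots a(z_k),x)=\mu^k\prod_{i<j}P(e^{z_j-z_i})\prod_iE^+(xe^{z_i})\prod_iE^-(xe^{z_i}).
\end{equation}

Multiply two such series, with variables $z_i,x_1$ and $z'_j,x_2$. The result is $\prod_{i,j}P(e^{z'_j-z_i}x_2/x_1)$ times a normally ordered series, whose coefficients in $z,z'$ lie in $\Hom(W,W((x_1,x_2)))$. So each coefficient of the product satisfies (\ref{ecomp}), with $q$ a power of a polynomial whose roots are the inverses of the finite poles of $P$. The substitution $x_1=x_2e^x$ then gives (\ref{efock}) for $a(z_1+x)\cdots a(z_k+x)a(z'_1)\cdots a(z'_l)$, which proves (\ref{ephi}).

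Thus $W$ is an $\N$-graded $\phi$-coordinated quasi $V$-module. If $P$ is a polynomial, we may take $q=1$, so $W$ is a $\phi$-coordinated module. If $P(t)=P(t^{-1})$, then (\ref{efock}) is symmetric in the $z_i$, so $Y_W$ factors through $\overline V$.

Given $c$, choose $N$ such that $i+j<2N$ for every monomial $\partial^ia\,\partial^ja$ in the quadratic part of $c$. Take $P=(1-t)^{2N}$ for (a), and $P=(1-t)^{2N}/(1+t)^{2N}$ for (b). On $W[0]=\C$, the zero mode of (\ref{efock}) is $\mu^k\prod_{i<j}P(e^{z_j-z_i})$. For $k=2$ this vanishes to order $2N$ at $z_1=z_2=0$. Hence $c_{[0]}$ acts on $W[0]$ by a polynomial in $\mu$ with no $\mu^2$ term, whereas $(a_{[0]})^2$ acts by $\mu^2$. The two differ for some $\mu$.

Finally, take the submodule generated by $W[0]$, and divide it by its largest graded submodule that vanishes in degree zero. The result is irreducible and has the same lowest level.
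\end{proof}

\end{document}
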